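\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\had}{had}
\newcommand{\R}{\mathbb{R}}

\title{The Row-Treewidth of Hyperbolic Uniform Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperbolic uniform disk graph (HUDG) is the intersection graph of hyperbolic disks that all have the same radius $r$. Bläsius, Dohse, Haun, and Merker [SoCG~'26] proved that HUDGs of constant clique number have no product structure: their row-treewidth can be $\Omega(\log r)$. They also gave the upper bound $O(\omega\cdot 3^{8r})$ for clique number $\omega$ and asked for the right order of growth.

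We determine it for all values of the parameters. The maximum row-treewidth of an $n$-vertex HUDG with radius $r$ and clique number at most $\omega$ is $O(1)$ for $\omega\le 3$, it is $\Theta(1+\min\{\sqrt r,\log n\})$ for $\omega=4$, and it is $\Theta(\omega(1+\min\{r,\log(n/\omega)\}))$ for $\omega\ge5$. We also show that the row-treewidth of every individual HUDG is linearly tied to the size of the largest clique-minor within two steps of a vertex, and that a class of HUDGs admits product structure exactly if its vertex neighborhoods have bounded treewidth. As a consequence of our bounds, some HUDGs need radius $\Omega(\log^2 n)$, which disproves the conjecture that radius $O(\log n)$ always suffices.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about \emph{hyperbolic uniform disk graphs (HUDGs)}, the intersection graphs of disks with a common radius $r$ in the hyperbolic plane. As the hyperbolic plane cannot be rescaled, the \emph{disk radius} $r$ is a genuine parameter. Tiny radii give all Euclidean unit disk graphs, whereas radii that are logarithmic in the number $n$ of vertices allow for large stars and for hyperbolic random graphs~\cite{BFKS,BHKWW}.

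One way to measure this change is by product structure~\cite{DJMMUW}. The \emph{row-treewidth} $\rtw(G)$ of a graph $G$ is the minimum treewidth of a graph $H$ such that $G$ is a subgraph of the strong product $H\boxtimes P$ for a path $P$. A graph class \emph{admits product structure} if its row-treewidth is bounded. Let us first recall what is known for disks. Euclidean unit disk graphs with clique number $\omega$ have row-treewidth $O(\omega)$~\cite{DHJLW}. If the disks may have different sizes, then already clique number $3$ allows for unbounded row-treewidth~\cite{MSSU}. HUDGs lie between these two classes.

Bläsius, Dohse, Haun, and Merker~\cite{BDHM} showed that HUDGs of bounded clique number admit product structure if $r$ is bounded, but not in general. They constructed HUDGs with clique number at most $5$ and row-treewidth $\Omega(\log r)$, and HUDGs with clique number $O(\log r)$ and row-treewidth $\Omega(r)$. In both cases $r\in\Theta(\log n)$. Their upper bound is $O(\omega\cdot3^{8r})$. So for constant clique number, the gap between the bounds is doubly exponential, and for clique numbers $3$ and $4$ their results do not decide whether there is product structure at all. We close these gaps.

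\subsection{Main Results and Discussion}

Our main result answers the first question in~\cite[Section~5]{BDHM}. Hidden constants are absolute unless we say otherwise.

\begin{theorem}\label{main:rtw}
Let $r>0$ and let $n\ge\omega\ge1$ be integers. The maximum row-treewidth of an $n$-vertex HUDG with disk radius $r$ and clique number at most $\omega$ is
\[
\begin{cases}
O(1) & \text{if }\omega\le3,\\[2pt]
\Theta\bigl(1+\min\{\sqrt r,\ \log n\}\bigr) & \text{if }\omega=4,\\[2pt]
\Theta\bigl(\omega\cdot(1+\min\{r,\ \log(n/\omega)\})\bigr) & \text{if }\omega\ge5.
\end{cases}
\]
\end{theorem}

In particular, the class of all HUDGs with clique number at most $\omega$ admits product structure if and only if $\omega\le3$.

Like the lower bounds in~\cite{BDHM}, ours come from a clique-minor in the neighborhood of a vertex. Our second result says that there is no other obstruction. Let $\eta_d(G)$ be the size of the largest clique-minor in a subgraph of $G$ whose vertices are all within $d$ steps of a single vertex.

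\begin{theorem}\label{main:local}
Every HUDG $G$ with clique number $\omega$ satisfies
\[
\frac{\eta_2(G)}{5}-1\le\rtw(G)\le O(\eta_2(G))
\qquad\text{and}\qquad
\frac{\eta_1(G)}{3}-1\le\rtw(G)\le O(\eta_1(G)+\omega\log\omega).
\]
Thus, a class of HUDGs admits product structure if and only if the closed neighborhoods of its vertices induce graphs of bounded treewidth.
\end{theorem}

We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. For $r<1$, the upper bound of~\cite{BDHM} is already $O(\omega)$, and we use it as it is.

\paragraph{Bounds on the Row-Treewidth.}
Table~\ref{tab:bounds} compares Theorem~\ref{main:rtw} with the earlier bounds. In terms of $n$, the lower bound for constant clique number rises from $\Omega(\log\log n)$ to the optimal $\Omega(\log n)$.

\begin{table}[ht]
\centering
\caption{The maximum row-treewidth of HUDGs with disk radius $r\ge1$ and clique number at most $\omega$. The upper bound $O(\omega\log n)$ was also known~\cite{BHKWW,BDHM}.}
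\label{tab:bounds}
\medskip
\begin{tabular}{cccc}
\toprule
$\omega$ & lower bound in~\cite{BDHM} & upper bound in~\cite{BDHM} & Theorem~\ref{main:rtw}\\
\midrule
$3$ & -- & $O(3^{8r})$ & $O(1)$\\
$4$ & -- & $O(3^{8r})$ & $\Theta(\sqrt r)$\\
$5$ & $\Omega(\log r)$ & $O(3^{8r})$ & $\Theta(r)$\\
$\ge5$ & $\Omega(r)$ for some $\omega\in O(\log r)$ & $O(\omega\cdot3^{8r})$ & $\Theta(\omega r)$\\
\bottomrule
\end{tabular}
\end{table}

The upper bound in~\cite{BDHM} comes in the finer form $G\subseteq H\boxtimes P\boxtimes K_c$ with $\tw(H)\le3$ and $c\in O(\omega\cdot3^{8r})$. We can keep $\tw(H)$ independent of $r$ as well, but it has to grow with $\omega$.

\begin{theorem}\label{main:factors}
Every HUDG with disk radius $r$ and clique number $\omega$ is a subgraph of a product $H\boxtimes P\boxtimes K_c$ with $\tw(H)\in O(\omega)$ and $c\in O(\omega(1+r))$. On the other hand, for every fixed $\omega\ge2$ and all large $r$, there is such a HUDG for which $c\ge e^{\Omega(r/2^\omega)}$ whenever $H$ contains no $K_\omega$.
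\end{theorem}

The proof in~\cite{BDHM} uses a tiling in which points at distance at most $2r$ lie in equal or adjacent tiles. If each tile can be covered by $T$ disks of radius $r$, this gives $G\subseteq H\boxtimes K_{\omega T}$ with $H$ planar. By Theorem~\ref{main:factors} with $\omega=5$, the number $T$ must be exponential in $r$, as was conjectured there.

\paragraph{Connections to the State of the Art.}
Our constructions also settle the two remaining questions in~\cite[Section~5]{BDHM}. One asks for HUDGs with constant clique number and treewidth $\Theta(\log n)$. Theorem~\ref{thm:construction} below gives such graphs, even with a universal vertex and $r\in\Theta(\log n)$. Copying their vertices gives treewidth $\Omega(\omega\log(n/\omega))$ for all $\omega\ge5$. The other asks whether every HUDG can be represented with disk radius $O(\log n)$, which was conjectured to be true. It is known that the set of feasible radii of a HUDG need not be an interval~\cite{BGH}. The case $\omega=4$ shows that all feasible radii can be large.

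\begin{corollary}\label{cor:radius}
There are arbitrarily large $n$-vertex HUDGs all of whose representations have disk radius $\Omega(\log^2n)$.
\end{corollary}

Our lower bounds keep the outline of~\cite{BDHM}, namely a universal vertex and many connected sets of smaller and smaller disks that are pairwise adjacent. Similar patterns occur in layered wheels~\cite{ST} and in sparse outerstring graphs of logarithmic treewidth~\cite{AOX}. The new ingredient is that the size of the disks varies along each set. They shrink only where they would otherwise create a large clique, and an amortized analysis bounds the total shrinkage.

For the upper bounds we cut along lines, as in the separator theorems of~\cite{KB,BHKWW}, and we use the description of products by layered partitions from~\cite{DJMMUW}. The closest earlier result is due to Dallard, Milanič, Munaro, and Yang~\cite{DMMY}, who bounded the layered tree-independence number of HUDGs by $O(1+r)$. This does not bound the row-treewidth, since not even bounded layered treewidth does~\cite{BDJMW}. In our proof, both the lines and the layering adapt to the given disks. The layering is inspired by coning off subsets of a hyperbolic space~\cite{Farb}, but we use no results from that theory.

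\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation and Product Structure}

Graphs are finite and simple, and $\log$ has base $2$. We write $N^d[v]$ for the set of vertices at distance at most $d$ from $v$, and $N[K]$ for the union of the sets $N^1[v]$ with $v\in K$. The number of vertices of a largest clique-minor of $G$ is $\had(G)$. Thus, $\eta_d(G)=\max_v\had(G[N^d[v]])$. For an edge set $F$, let $\nu(F)$ be the size of a largest matching in $F$. Note that $\nu(F\cup F')\le\nu(F)+\nu(F')$, and that $\nu(F)\le|S|$ if every edge of $F$ has an endpoint in $S$.

A \emph{tree decomposition} assigns vertex sets, called \emph{bags}, to the nodes of a tree such that each edge lies in a bag and the bags containing a given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ such that there is a tree decomposition with bags of size at most $k+1$. We have $\had(G)\le\tw(G)+1$.

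The \emph{strong product} $H\boxtimes H'$ has vertex set $V(H)\times V(H')$. Two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A \emph{layering} of $G$ is a map $\ell\colon V(G)\to\mathbb Z$ with $|\ell(u)-\ell(v)|\le1$ for every edge $uv$, and its fibers are the \emph{layers}. Suppose that $V(G)$ is partitioned into parts with at most $c$ vertices per layer, and that $H$ is the \emph{quotient} obtained by identifying each part to one vertex. Then $G\subseteq H\boxtimes P\boxtimes K_c$~\cite{DJMMUW}.

In $H\boxtimes P$, the set $N^d[v]$ meets at most $2d+1$ copies of $H$. This gives the following standard bound.

\begin{lemma}[\cite{DMW,DJMMUW}]\label{lem:local}
For every vertex $v$ of a graph $G$, we have $\tw(G[N^d[v]])+1\le(2d+1)(\rtw(G)+1)$. In particular, $\rtw(G)\ge\eta_d(G)/(2d+1)-1$.
\end{lemma}

\subsection{Hyperbolic Geometry and Disks}

We use the upper half-plane model $\{(x,y):y>0\}$. Two points $(x,y)$ and $(x',y')$ have hyperbolic distance at most $2r$ if and only if
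\begin{equation}\label{eq:distance}
(x-x')^2+(y-y')^2\le4yy'\sinh^2r .
\end{equation}
The hyperbolic disk of radius $r$ around $(x,y)$ is the Euclidean disk with center $(x,y\cosh r)$ and radius $y\sinh r$. The maps $(x,y)\mapsto(\alpha x+\beta,\alpha y)$ with $\alpha>0$ are isometries. Apart from these facts, all our arguments are Euclidean. Disks are closed, and different vertices may have the same disk.

\begin{observation}\label{obs:alternate}
Let $\mathcal A$ and $\mathcal B$ be finite families of Euclidean disks, each with a connected intersection graph. Suppose that all disks meet a common horizontal line and have their centers above it. If two centers from $\mathcal A$ have $x$-coordinates $a,a'$ and two centers from $\mathcal B$ have $x$-coordinates $b,b'$ with $a\le b\le a'\le b'$, then a disk of $\mathcal A$ meets a disk of $\mathcal B$.
\end{observation}

\begin{proof}
Each disk contains the vertical segment from its center to the line, and two intersecting disks cover the segment between their centers. So the union of $\mathcal A$ contains a curve that joins the points $a$ and $a'$ of the line and never goes below it. The same holds for $\mathcal B$, $b$, and $b'$. Two curves in a closed half-plane with alternating endpoints on its boundary intersect.
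\end{proof}

We need the following result only for $r<1$.

\begin{theorem}[{\cite[Section~4]{BDHM}}]\label{thm:small}
Every HUDG with disk radius $r$ and clique number $\omega$ has row-treewidth $O(\omega\cdot3^{8r})$.
\end{theorem}

\section{HUDGs with Large Row-Treewidth}\label{sec:lower}

In this section, we prove the lower bounds in Theorems~\ref{main:rtw} and~\ref{main:factors}. In view of Lemma~\ref{lem:local}, the main task is to find a large clique-minor next to a universal vertex.

\begin{theorem}\label{thm:construction}
There is a constant $C$ such that for every integer $k\ge1$, there is a HUDG with disk radius $r$, at most $2^{Ck}$ vertices, a universal vertex, a $K_k$-minor, and
\begin{itemize}
\item clique number at most $5$, for every $r\ge Ck$,
\item clique number at most $4$, for every $r\ge Ck^2$.
\end{itemize}
\end{theorem}

We describe our graphs by \emph{sites}. A site $v$ has a \emph{position} $x_v\in\R$ and a \emph{weight} $w_v>0$. It helps to think of a Euclidean disk of diameter $w_v$ that touches the $x$-axis at $x_v$.

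\begin{lemma}\label{lem:realize}
Let $V$ be a finite set of sites with positions in $[0,3/2]$ and weights in $[\mu,1]$, and let $\sinh r\ge2/\mu$. There is a HUDG with disk radius $r$ that consists of $V$ and a universal vertex, called the \emph{root}, in which two sites $u,v$ are adjacent if $(x_u-x_v)^2\le0.9\,w_uw_v$, and non-adjacent if $(x_u-x_v)^2>w_uw_v$.
\end{lemma}

\begin{proof}
Give the root position $0$ and weight $4/\mu$, and place each vertex $v$ at $(x_v,w_v/(2\sinh r))$. By~\eqref{eq:distance}, two vertices $u,v$ are adjacent if and only if
\[
(x_u-x_v)^2+\frac{(w_u-w_v)^2}{4\sinh^2r}\le w_uw_v .
\]
For two sites, the fraction is at most $\mu^2/16\le w_uw_v/16$. If $u$ is the root, the left side is at most $9/4+1$ and the right side is at least $4$.
\end{proof}

\subsection{The Construction}

Fix $q\in\{1,2\}$; the clique number will be at most $q+3$. For a site $v$, let
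\[
p_v(x)=\frac{(x-x_v)^2}{w_v}.
\]
A site at position $x$ can only be adjacent to $v$ if its weight is at least $p_v(x)$. We work in rounds. In round $k$, we use a function $f_k\colon\R\to\R_{>0}$ to create a set $P_k$ of sites, which will form a path. We write $V_k=P_1\cup\dots\cup P_k$ and start with $V_0=\emptyset$ and $f_1\equiv1/100$.

To create $P_k$, we walk to the right from $0$. From the current point $x$, we step to $x+0.6f_k(x)$ or to $x+0.9f_k(x)$, choosing a point $x'$ at distance at least $0.15f_k(x)$ from all positions of $V_{k-1}$. At $x'$ we place a site of weight $f_k(x')$. We stop as soon as $x'\ge1$. Then we set
\[
g_k(x)=\text{the $(q+1)$-st smallest of the numbers }\min\{f_k(x),p_v(x)\}\text{ with }v\in V_k,
\]
counted with multiplicity, and $f_{k+1}=g_k/300$. Note that $f_{k+1}\le f_k/300$. In particular, $f_k(x_v)\le w_v$ for all $v\in V_k$.

\begin{lemma}\label{lem:invariants}
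The construction is well-defined, and the following holds for all $k\ge1$ and $x\in\R$.
\begin{enumerate}[(a)]
\item The function $f_k$ is positive and $\frac1{100}$-Lipschitz.
\item Distinct sites $u,v\in V_k$ satisfy $|x_u-x_v|\ge f_k(x_u)/10$.
\item At most one site $v\in V_k$ satisfies $|x-x_v|\le f_k(x)/25$.
\item At most $q$ sites $v\in V_{k-1}$ satisfy $p_v(x)\le f_k(x)$.
\item If $g_k(x)<f_k(x)$, then at least $q+1$ sites $v\in V_k$ satisfy $p_v(x)\le g_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction. Assume (a) for $k$ and (b) for $k-1$, and consider a step from $x$ with $s=f_k(x)$. If neither choice is allowed, then there are distinct $u,v\in V_{k-1}$ with positions in $(x+0.45s,x+1.05s)$. But $|x_u-x_v|\ge f_{k-1}(x_u)/10\ge30f_k(x_u)>29s$. So the step is possible. The walk ends because $f_k$ has a positive minimum on $[0,1]$. All steps are shorter than $1/100$, so there are more than $100$ sites, and their positions lie in $[0,1.01]$.

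The site $v$ placed in this step has distance $d\ge0.15s$ from any site $u$ placed before. Hence $f_k(x_v)\le1.01s\le7d$ and $f_k(x_u)\le7d+d/100$. Together with $f_k\le f_{k-1}$, this gives (b) for $k$.

Next, let $v\in V_k$ and $d=|x-x_v|$. On the interval where $d\le1.5w_v$, both $p_v$ and $f_k$ are $3$-Lipschitz. Where $d\ge1.5w_v$, we have $p_v(x)\ge1.5d\ge w_v+d/100\ge f_k(x)$. Thus $\min\{f_k,p_v\}$ is $3$-Lipschitz for each $v$, and then so is $g_k$. Since positions are distinct, at most one $p_v$ vanishes at any point, so $g_k$ is positive. This gives (a) for $k+1$.

Two sites as in (c) would have distance at most $0.08f_k(x)$, while (a) and (b) give more than $0.09f_k(x)$. For $k\ge2$, claim (d) follows from $f_k(x)<g_{k-1}(x)$. Claim (e) is immediate from the definition of $g_k$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $\mu>0$ be a lower bound on $f_k$ and let $\sinh r\ge2/\mu$. The HUDG that Lemma~\ref{lem:realize} gives for $V_k$ has clique number at most $q+3$ and a $K_k$-minor.
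\end{lemma}

\begin{proof}
Let $u,v\in P_j$ with $d=x_v-x_u>0$. If they are consecutive, then $d\le0.9w_u$ and $w_v\ge0.99w_u$, so $d^2\le0.82w_uw_v$. Otherwise, $d>1.1w_u$ and $w_v\le w_u+d/100<d$, so $d^2>w_uw_v$. Hence $P_j$ induces a path.

Consider a clique without the root, and let $v\in P_j$ be a vertex of it with $j$ maximum. The clique has at most two vertices in $P_j$. Every other vertex $u$ of it lies in $V_{j-1}$ and satisfies $p_u(x_v)\le w_v=f_j(x_v)$. By Lemma~\ref{lem:invariants}(d), there are at most $q$ of those. Adding the root gives the bound $q+3$.

For the minor, draw for each site $v$ the Euclidean disk of diameter $0.94w_v$ that touches the $x$-axis at $x_v$ from above. Two such disks meet if and only if $(x_u-x_v)^2\le0.94^2w_uw_v$. As $0.82<0.94^2<0.9$, the disks of consecutive sites meet, and sites whose disks meet are adjacent. Every $P_j$ has a site in each quarter of $[0,1]$. So by Observation~\ref{obs:alternate}, any two of the paths $P_1,\dots,P_k$ are joined by an edge.
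\end{proof}

To prove Theorem~\ref{thm:construction}, it remains to bound $f_k$ from below and $|V_k|$ from above.

\subsection{Analysis for Clique Number 5}

A single round can decrease $f_k(x)$ by a huge factor. However, this needs three sites that reach far down at $x$, and only one of them can be positioned close to $x$. We let the other two pay for the decrease.

\begin{lemma}\label{lem:five}
If $q=2$, then $f_k\ge e^{-64k}$ and $|V_k|\le2^{O(k)}$.
\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:invariants}(b). Fix $x$, and write $d_v=|x-x_v|$ and $T_k=-\ln f_k(x)$. With the convention $-\ln0=\infty$, define
\[
\psi_v(T)=\max\bigl\{0,\ \min\{T+\ln w_v,\ -T-\ln p_v(x)\}\bigr\}
\quad\text{and}\quad
\Phi_k(T)=T+\sum_{v\in V_k}\psi_v(T).
\]
Each $\psi_v$ is continuous and piecewise linear with slopes in $\{-1,0,1\}$. If $e^{-T}<d_v$, then the inner minimum is attained by its second term. In this range, $\psi_v$ is non-increasing, and it has slope $-1$ as long as $p_v(x)<e^{-T}$.

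Fix $k\ge1$ and let $s=f_k(x)$. Call $v\in V_k$ \emph{active} if $p_v(x)<s$. For all other $v$, the function $\psi_v$ vanishes on $[T_k,\infty)$. By Lemma~\ref{lem:invariants}(d), at most two sites of $V_{k-1}$ are active. An active site $v\in P_k$ satisfies $d_v^2<sw_v\le s(s+d_v/100)$. Hence $d_v<1.01s$ and $0.98s\le w_v\le1.02s$. Such sites are at least $0.58s$ apart, so there are at most four of them, and each has $\psi_v(T_k)\le\ln1.02$. It follows that
\[
\Phi_k(T_k)\le\Phi_{k-1}(T_k)+1
\]
and that $\Phi_k$ has slope at most $7$ on $[T_k,\infty)$.

Now consider the range $T_k+\ln25<T<-\ln g_k(x)$, which may be empty. Here, $g_k(x)<e^{-T}<s/25$. By Lemma~\ref{lem:invariants}(c), all sites of $V_k$ but at most one satisfy $e^{-T}<d_v$. So at most one $\psi_v$ has positive slope. By Lemma~\ref{lem:invariants}(e), three sites satisfy $p_v(x)<e^{-T}$, so at least two $\psi_v$ have slope $-1$. Thus, the slope of $\Phi_k$ in this range is at most $1+1-2=0$.

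The rest of $[T_k,T_{k+1}]$ has length at most $\ln25+\ln300<9$. Therefore,
\[
\Phi_k(T_{k+1})\le\Phi_k(T_k)+63\le\Phi_{k-1}(T_k)+64 .
\]
As $\Phi_0(T_1)=\ln100<64$, we obtain $T_k\le\Phi_{k-1}(T_k)\le64k$.
\end{proof}

\subsection{Analysis for Clique Number 4}

For $q=1$, the weights get much smaller in some places. These places are so rare that the number of sites is still only exponential.

\begin{lemma}\label{lem:four}
If $q=1$, then $f_k\ge2^{-O(k^2)}$ and $|V_k|\le2^{O(k)}$.
\end{lemma}

\begin{proof}
We track the two quantities
\[
I_k=\int_0^2\frac{dx}{f_k(x)}
\qquad\text{and}\qquad
W_k=\sum_{v\in V_k}\frac{w_v}{f_k(x_v)}\ge|V_k| .
\]
Each step in round $k$ contributes at least $0.6/1.01$ to $I_k$, so $|P_k|\le2I_k$. For $u\in V_k$, let $Y_u=\{x\in\R:|x-x_u|\ge f_k(x_u)/26\}$. Then
\begin{equation}\label{eq:integral}
\int_{Y_u}\frac{dx}{p_u(x)}=\frac{52\,w_u}{f_k(x_u)} .
\end{equation}

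Suppose that $g_k(x)<f_k(x)$. By Lemma~\ref{lem:invariants}(c) and (e), some $u\in V_k$ satisfies $p_u(x)\le g_k(x)$ and $d=|x-x_u|>f_k(x)/25$. Then $f_k(x_u)\le f_k(x)+d/100<26d$, so $x\in Y_u$. Moreover, $g_k(x)\ge d^2/w_u\ge f_k(x)f_k(x_u)/(650w_u)$. With~\eqref{eq:integral}, we conclude that
\begin{equation}\label{eq:recursion}
I_{k+1}\le300\,(I_k+52W_k)
\qquad\text{and}\qquad
g_k\ge\frac{f_k}{650\,W_k}.
\end{equation}

To bound $W_{k+1}$, we first claim that
\begin{equation}\label{eq:pairs}
\sum_{u\in V_k}\ \sum_{v\in P_k\setminus\{u\}}\frac{w_uw_v}{(x_u-x_v)^2}\le1170\,W_k .
\end{equation}
Fix $u$. For each $v\in P_k\setminus\{u\}$, take the interval of length $w_v/10$ centered at $x_v$, and let $d=|x_u-x_v|$. By Lemma~\ref{lem:invariants}(b), these intervals have disjoint interiors, and $d\ge\max\{w_v,f_k(x_u)\}/10$. So every point in the interval of $v$ has distance between $d/2$ and $3d/2$ from $x_u$. Hence the interval lies in $Y_u$ and contributes at least $\frac2{45}w_uw_v/d^2$ to~\eqref{eq:integral}. Summing over $v$ and $u$ gives~\eqref{eq:pairs}.

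Now let $v\in V_k$ with $g_k(x_v)<f_k(x_v)$. By Lemma~\ref{lem:invariants}(e), some $u\in V_k\setminus\{v\}$ has $p_u(x_v)\le g_k(x_v)$, that is, $w_v/g_k(x_v)\le w_uw_v/(x_u-x_v)^2$. Since $p_v(x_v)=0$, Lemma~\ref{lem:invariants}(d) shows that $u$ or $v$ lies in $P_k$. So the pair $\{u,v\}$ occurs in~\eqref{eq:pairs}, and each pair is used at most twice. Thus,
\[
W_{k+1}=|P_{k+1}|+300\sum_{v\in V_k}\frac{w_v}{g_k(x_v)}\le2I_{k+1}+300\,(W_k+2340W_k).
\]
Together with~\eqref{eq:recursion}, this shows that $I_k+W_k$ grows by at most a constant factor per round. Hence $|V_k|\le W_k\le2^{O(k)}$. The second part of~\eqref{eq:recursion} now gives $f_{k+1}\ge2^{-O(k)}f_k$, and the bound on $f_k$ follows.
\end{proof}

Lemmas~\ref{lem:graph}, \ref{lem:five}, and~\ref{lem:four} together prove Theorem~\ref{thm:construction}.

\subsection{Dependence on the Clique Number}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main:rtw}]
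We may use fewer than $n$ vertices, since isolated vertices can be added. For $\omega\ge4$, the clique $K_\omega$ gives the lower bound $\omega/3-1\ge\omega/12$ by Lemma~\ref{lem:local}. This covers the cases in which the integer $k$ below is less than $6$.

For $\omega=4$, apply Theorem~\ref{thm:construction} with $k=\lfloor\min\{\sqrt{r/C},(\log n)/C\}\rfloor$. By Lemma~\ref{lem:local}, the row-treewidth is at least $k/3-1$.

For $\omega\ge5$, apply it with $k=\lfloor\min\{r,\log(n/\omega)\}/C\rfloor$ and replace every disk by $b=\lfloor\omega/5\rfloor$ copies. The resulting graph has at most $n$ vertices, clique number at most $\omega$, a universal vertex, and a $K_{bk}$-minor. So its row-treewidth is at least $bk/3-1$.
\end{proof}

For Theorem~\ref{main:factors}, we realize the closure of a rooted tree, which is a standard obstruction for partitions; see, e.g.,~\cite{Campbell}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main:factors}]
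For an integer $N\ge1$, let $M=20N^2$ and $w_i=M^{2^{\omega-i}-2^{\omega-1}}$ for $1\le i\le\omega$. Then $w_1=1$, $w_{i+1}\le w_i/M$, and $w_{i+1}^2=w_iw_\omega/M$. We build a tree of sites with $\omega$ levels, where level $i$ has weight $w_i$. Level $1$ is a single site at $0$. A site at $x$ in level $i<\omega$ has $N$ children at $x+2jw_{i+1}$ for $j=1,\dots,N$. Let $G$ be the graph from Lemma~\ref{lem:realize} without the root. For large $r$, this allows us to take $N=e^{\Omega(r/2^\omega)}$.

By induction, the sites in level $i$ are at least $2w_i$ apart, so each level is an independent set. The descendants of a site in level $i$ lie within distance $4Nw_{i+1}$ of it. As $(4Nw_{i+1})^2=0.8w_iw_\omega$, they are all adjacent to it. Hence $G$ has clique number $\omega$ and a universal vertex.

Let $G\subseteq H\boxtimes P\boxtimes K_c$. Due to the universal vertex, $G$ uses at most three vertices of $P$, so at most $3c$ vertices of $G$ project to the same vertex of $H$. If $3c\omega<N$, we can walk down the tree and always choose a child whose projection is new. This gives a $K_\omega$ in $H$. So if $H$ has no $K_\omega$, then $c\ge N/(3\omega)$.
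\end{proof}

\section{Products for Large Disk Radius}\label{sec:upper}

In this section, we prove the upper bounds in Theorems~\ref{main:rtw}--\ref{main:factors}. For $r<1$, they follow from Theorem~\ref{thm:small}, because $\eta_1(G)$ and $\eta_2(G)$ are at least the clique number. So we fix an $n$-vertex HUDG $G$ with a representation of disk radius $r\ge1$, and an upper bound $\omega\le n$ on its clique number.

We define a number $\kappa$ that measures how expensive it is to cut vertically through the disks that cover a given place. We then show that $\rtw(G)\in O(\kappa+\omega)$, and finally bound $\kappa$ in several ways.

\subsection{Boxes and Their Cost}

Let $\rho=\tanh r$, and note that $3/4<\rho\le1-e^{-2r}$. Each vertex $v$ is represented by a Euclidean disk $D_v$ with center $(x_v,h_v)$ and radius $\rho h_v$. We call $h_v$ the \emph{height} of $v$. The lowest point of $D_v$ is its \emph{bottom} $(x_v,(1-\rho)h_v)$. After applying an isometry, we have $x_v\in[0,1)$ and $h_v\le1/100$ for all $v$.

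The \emph{height} of an edge is the larger height of its endpoints. An edge $uv$ \emph{crosses} $t\in\R$ if $x_u<t\le x_v$. In this case, an endpoint $z$ of maximum height satisfies
\begin{equation}\label{eq:near}
|x_z-t|\le|x_u-x_v|<2h_z .
\end{equation}
Let $E(t,a,b)$ be the set of edges that cross $t$ and have height in $(a,b]$; it is empty if $a\ge b$. For $s>0$, the set $Q(t,s)=[t-s,t+s]\times(0,s]$ is a \emph{box} of \emph{size} $s$. Let $L(t,s)$ be the set of vertices of height at least $s/100$ whose disks meet $Q(t,3s)$.

\begin{lemma}\label{lem:basic}
Let $t\in\R$ and $0<a\le s$.
\begin{enumerate}[(a)]
\item We have $|L(t,s)|\in O(\omega)$.
\item We have $\nu(E(t,a,s))\in O(\omega(1+\log(s/a)))$.
\item If an edge $uv$ of height more than $s$ has no endpoint in $L(t,s)$, then $D_u$ and $D_v$ both miss $Q(t,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v\in L(t,s)$, the disk $D_v$ contains a disk of radius $s/200$ that meets $Q(t,3s)$. These small disks lie in a region of area $O(s^2)$ and cover no point more than $\omega$ times.

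(b) By~\eqref{eq:near}, every edge in $E(t,b/100,b)$ has an endpoint in $L(t,b)$. Apply this for $b=s,s/100,\dots$ and use (a).

(c) Suppose $D_v$ meets $Q(t,s)$. Then $h_v<s/100$, so $D_v\subseteq Q(t,3s)$ and $h_u>s$. As $D_u$ meets $D_v$, we get $u\in L(t,s)$, a contradiction.
\end{proof}

The next lemma says that an edge can pass through a large disk only if both of its endpoints meet this disk, up to few exceptions.

\begin{lemma}\label{lem:crossing}
Let $z$ be a vertex such that $D_z$ contains a point $(t,y)$ with $y\le a$. If $uv\in E(t,a,h_z/2)$ has no endpoint in $L(t,a)$, then both $u$ and $v$ are adjacent to $z$.
\end{lemma}

\begin{proof}
The set $D_u\cup D_v$ lies below height $h_z$, and it misses $Q(t,a)$ by Lemma~\ref{lem:basic}(c). The disk $D_z$ contains the segment from $(t,a)$ to $(t,h_z)$. So $Y=(D_u\cup D_v)\setminus D_z$ misses the vertical line at $t$. The bottoms of $D_u$ and $D_v$ are lower than that of $D_z$ and thus belong to $Y$. Since $uv$ crosses $t$, the set $Y$ is disconnected.

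If $D_v$ missed $D_z$, then $Y$ would be the union of $D_v$ and $D_u\setminus D_z$. These two sets intersect and are connected, as the difference of two disks is connected. This is a contradiction, so $D_v$ meets $D_z$. The same argument applies to $D_u$.
\end{proof}

The \emph{roof} of a box $Q(t,s)$ is the set $R$ of vertices whose disks contain its top side $[t-s,t+s]\times\{s\}$. The roof is a possibly empty clique, and its vertices have height more than $s$. We call the numbers $x\in[t-s/2,t+s/2]$ the \emph{candidates} of the box. For a candidate $x$, let
\[
\sigma(x)=\min\bigl(\{s/100\}\cup\{y:(x,y)\in D_z\text{ for some }z\in R\}\bigr).
\]
So if $\sigma(x)<s/100$, then a disk of the roof contains $(x,\sigma(x))$. In any case,
\begin{equation}\label{eq:sigma}
e^{-2r}s/100\le(1-\rho)s/100\le\sigma(x)\le s/100 .
\end{equation}
The \emph{cost} of $x$ is $\nu(E(x,\sigma(x),s))$. Let $\kappa$ be the least integer such that every box has a candidate of cost at most $\kappa$.

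\begin{theorem}\label{thm:cost}
We have $\rtw(G)\in O(\kappa+\omega)$. Moreover, $G\subseteq H\boxtimes P\boxtimes K_c$ for some graph $H$ with $\tw(H)\in O(\omega)$ and some $c\in O(\kappa+\omega)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cost}}

We start with the layering. For a vertex $v$, let $Q_v=Q(x_v,4h_v)$, which contains $D_v$. For boxes $Q$ and $Q'$ of sizes $s$ and $s'$, write $Q\prec Q'$ if
\begin{itemize}
\item $Q\subseteq Q'$ and $2s\le s'\le1$, and
\item $Q_v\subseteq Q'$ for every vertex $v$ whose disk meets $Q$.
\end{itemize}
Let $\ell(Q)$ be the largest $m\ge0$ for which there is a chain $Q\prec Q^1\prec\dots\prec Q^m$. It is finite by the first condition. Directly from the definition, we get
\begin{equation}\label{eq:monotone}
Q\subseteq Q'\ \Longrightarrow\ \ell(Q)\ge\ell(Q')
\qquad\text{and}\qquad
Q\prec Q'\ \Longrightarrow\ \ell(Q)\ge\ell(Q')+1 .
\end{equation}
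We set $\ell(v)=\ell(Q_v)$. To see that this is a layering, let $uv$ be an edge with $\ell(v)=m\ge1$, and take a chain $Q_v\prec Q^1\prec\dots\prec Q^m$. As $D_u$ meets $Q_v$, we have $Q_u\subseteq Q^1$, and thus $\ell(u)\ge m-1$.

Next, we find vertical lines that are cheap in all layers at once.

\begin{lemma}\label{lem:line}
For every box $Q(t,s)$ with $s\le1$, there is a $t^*\in[t-s,t+s]$ such that every matching in $E(t^*,0,s)$ has $O(\kappa+\omega)$ endpoints in each layer.
\end{lemma}

\begin{proof}
We define boxes $B_i=Q(t_i,s_i)$, starting with $B_0=Q(t,s)$. Given $B_i$, let $t_{i+1}$ be a candidate of $B_i$ of cost at most $\kappa$, and let $s_{i+1}=\sigma(t_{i+1})$, taken with respect to $B_i$. Then $s_{i+1}\le s_i/100$ and
\[
B_{i+1}\subseteq Q(t_{i+1},s_i/2)\subseteq B_i .
\]
So the $t_i$ converge to a limit $t^*$, and $|t^*-t_i|\le s_i$ for all $i$. The sets $F_i=E(t^*,s_{i+1},s_i)$ partition $E(t^*,0,s)$. We show that $\nu(F_i)\le\kappa+O(\omega)$ and that each layer contains endpoints from only a constant number of the $F_i$.

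\smallskip\noindent\emph{Each $F_i$ is cheap.}
By Lemma~\ref{lem:basic}, it suffices to consider the edges $uv\in F_i$ that have height at most $s_i/100$ and no endpoint in $L(t_{i+1},s_{i+1})$. Their disks miss $B_{i+1}$. By~\eqref{eq:sigma}, the bottoms of these disks have $y$-coordinate at most $(1-\rho)s_i/100\le s_{i+1}$. So $x_u$ and $x_v$ lie outside the interval $[t_{i+1}-s_{i+1},t_{i+1}+s_{i+1}]$, which contains $t^*$. Hence $uv$ also crosses $t_{i+1}$. A matching of such edges has size at most $\kappa$ by the choice of $t_{i+1}$.

\smallskip\noindent\emph{We have $B_{i+3}\prec B_i$.}
Let $D_v$ contain a point $(x,y)\in B_{i+3}$ and write $h=h_v$. If $h\le s_i/20$, then
\[
Q_v\subseteq Q(t_{i+1},s_{i+1}+5h)\subseteq Q(t_{i+1},s_i/2)\subseteq B_i ,
\]
as required. We show that $h>s_i/20$ is impossible. In that case, let $j\in\{i+1,i+2\}$. Then $s_j\le h/5$ and $y\le s_j/100$. Moreover, $(x-x_v)^2\le h^2-(h-y)^2\le2hy$, so $|x-x_v|\le h/10$. Every point $(x',s_j)$ on the top side of $B_j$ has $|x'-x|\le2s_j$. Therefore,
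\begin{align*}
(x'-x_v)^2-(x-x_v)^2&\le4s_j^2+0.4s_jh\le1.2s_jh,\\
(h-s_j)^2-(h-y)^2&=-(s_j-y)(2h-s_j-y)\le-1.6s_jh .
\end{align*}
So $(x',s_j)$ is closer to the center of $D_v$ than $(x,y)$ is. Hence $v$ lies in the roofs of both $B_{i+1}$ and $B_{i+2}$. The latter implies that $(t_{i+2},s_{i+2})$, the midpoint of the top side of $B_{i+2}$, is an interior point of $D_v$. As $v$ is in the roof of $B_{i+1}$, this contradicts the definition of $s_{i+2}$.

\smallskip\noindent\emph{Each layer meets few $F_i$.}
Let $i\ge1$ and let $z$ be an endpoint of maximum height of an edge in $F_i$. From $s_{i+1}<h_z\le s_i$ and~\eqref{eq:near}, we get
\[
B_{i+1}\subseteq Q(t^*,2s_{i+1})\subseteq Q_z\subseteq Q(t_i,7s_i)\subseteq B_{i-1}.
\]
By~\eqref{eq:monotone}, the endpoints of $F_i$ thus lie in the layers from $\ell(B_{i-1})-1$ to $\ell(B_{i+1})+1$. For $j\ge i+11$, the previous step gives $\ell(B_{j-1})\ge\ell(B_{i+1})+3$, so the ranges for $F_i$ and $F_j$ are disjoint. Including $F_0$, each layer contains endpoints from at most $12$ of the sets $F_i$.
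\end{proof}

We now cut $G$ recursively along such lines. This gives a binary tree whose nodes are half-open intervals $J=[a,b)$. We write $|J|$ for the length and $m_J$ for the midpoint of $J$. Each node has a set $V_J$ of vertices $v$ with $x_v\in J$ and $h_v\le|J|/100$. The root is $[0,1)$ with the set $V(G)$. If $V_J=\emptyset$, then $J$ is a leaf and we put $X_J=\emptyset$.

Otherwise, Lemma~\ref{lem:line} for $Q(m_J,|J|/6)$ gives a point $t_J$ in the middle third of $J$. Let $M_J$ be an inclusion-maximal matching among the edges of $G[V_J]$ that cross $t_J$. Let $X_J$ consist of the endpoints of $M_J$ and all $v\in V_J$ with $h_v>|J|/300$. The children of $J$ are $[a,t_J)$ and $[t_J,b)$, and each $v\in V_J\setminus X_J$ is passed to the child that contains $x_v$. This maintains the height bound, and no edge joins the sets of the two children. Since the lengths shrink geometrically, the tree is finite, and the sets $X_J$ partition $V(G)$.

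Let $L_J=L(m_J,|J|/3)$ be the set of vertices of height at least $|J|/300$ whose disks meet $Q(m_J,|J|)$. Each vertex of $X_J$ is an endpoint of $M_J$ or lies in $L_J$. So there is a $c\in O(\kappa+\omega)$ such that every $X_J$ has at most $c$ vertices per layer.

Let $N_J$ be the set of vertices outside $V_J$ that have a neighbor in $V_J$. Each of them lies in $X_I$ for a proper ancestor $I$ of $J$. We say that such an ancestor $I$ \emph{bounds} $J$ if $t_I$ is an endpoint of $J$. At most two ancestors bound $J$.

\begin{lemma}\label{lem:intruders}
All but $O(\omega)$ vertices of $N_J$ lie in a set $X_I$ such that $I$ bounds $J$.
\end{lemma}

\begin{proof}
Let $u\in N_J\setminus L_J$ lie in $X_I$, where $I$ does not bound $J$. By symmetry, assume that $t_I$ lies to the left of $J$. Then the left endpoint of $J$ is $t_{I'}$ for a node $I'$ strictly between $I$ and $J$ in the tree. The left child of $I'$ lies between $t_I$ and $J$ and has length at least $|I'|/3\ge|J|/2$. Hence $|t_I-m_J|\ge|J|$.

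The disks of $V_J$ lie in $Q(m_J,0.51|J|)$, and $D_u$ meets one of them. As $u\notin L_J$, we get $h_u<|J|/300$ and $D_u\subseteq Q(m_J,0.52|J|)$. So $u$ was not put into $X_I$ because of its height, which means that $M_I$ contains an edge $uu'$. This edge crosses $t_I$, and thus $h_u+h_{u'}>|x_u-t_I|\ge0.48|J|$. Since $D_{u'}$ meets $D_u$, it follows that $u'\in L_J$.

The union of all $M_I$ is a matching, so the map $u\mapsto u'$ is injective. Hence there are at most $2|L_J|\in O(\omega)$ exceptions in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The bags $X_J\cup N_J$ form a tree decomposition of $G$. Indeed, if an edge joins $X_I$ and $X_J$, then $I=J$ or one node is an ancestor of the other, and the edge lies in the bag of the lower node. If $u\in X_I\cap N_J$, then $u\in N_{I'}$ for all nodes $I'$ strictly between $I$ and $J$. So the bags containing $u$ form a subtree, and this subtree contains $I$.

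Split every $X_I$ into at most $c$ parts with at most one vertex per layer, and replace each vertex in each bag by its part. The subtrees of the vertices in one part share a node, so this gives a tree decomposition of the quotient. By Lemma~\ref{lem:intruders}, its bags have size at most $3c+O(\omega)$. Thus $\rtw(G)\in O(\kappa+\omega)$. If we instead use the nonempty sets $X_I$ themselves as parts, then the bags have size $3+O(\omega)$, which proves the second claim.
\end{proof}

\subsection{The Cost for Arbitrary Clique Number}

From now on, we fix a box $Q(t,s)$ with roof $R$ and look for a cheap candidate.

\begin{lemma}\label{lem:general}
We have $\kappa\in O(\omega(1+\min\{r,\log(n/\omega)\}))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sigma} and Lemma~\ref{lem:basic}(b), every candidate has cost $O(\omega r)$. Now let $a=s\omega/n$. For a uniformly random candidate $x$, the expected number of vertices $z$ with $|x_z-x|<2a$ is at most $4an/s=4\omega$. So by~\eqref{eq:near}, some candidate $x$ has $\nu(E(x,0,a))\le4\omega$. Lemma~\ref{lem:basic}(b) gives $\nu(E(x,a,s))\in O(\omega(1+\log(n/\omega)))$.
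\end{proof}

For Theorem~\ref{main:local}, we show that a large clique-minor appears next to the roof if all candidates are expensive.

\begin{lemma}\label{lem:minor}
Let $I=[t'-s',t'+s']$ with $s'>0$ be an interval of candidates. Let $K\subseteq R$ be such that for every $x\in I$ with $\sigma(x)<s/100$, a disk of $K$ contains $(x,\sigma(x))$. Then some $x\in I$ has cost at most $\had(G[N[K]])+O(\omega\log(s/s'))$.
\end{lemma}

\begin{proof}
Let $U=\{v\in N[K]:h_v\le s'/100\}$ and $y_0=(1-\rho)s/2$. Each $v\in U$ is adjacent to a vertex of height more than $s$, so $2h_v>(1-\rho)s$. Thus $(1-\rho)h_v<y_0<h_v$, and Observation~\ref{obs:alternate} applies to the disks of $U$ with the line $y=y_0$.

Let $A=\{v\in U:x_v\le t'-s'/2\}$ and $B=\{v\in U:x_v\ge t'+s'/2\}$. Along an edge of $G[U]$, the $x$-coordinate changes by less than $s'/50$. So every $A$--$B$ path in $G[U]$ has a vertex in each quarter of $[t'-s'/2,t'+s'/2]$. By Observation~\ref{obs:alternate}, disjoint $A$--$B$ paths are pairwise joined by edges and thus form a clique-minor. By Menger's theorem, there is a set $S\subseteq U$ of size at most $\had(G[N[K]])$ that meets all $A$--$B$ paths in $G[U]$.

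Let $Z$ be the set of vertices reachable from $A\setminus S$ in $G[U]-S$. Let $x^*$ be the maximum of $t'-s'/2$ and all $x_z$ with $z\in Z$. Then $x^*<t'+s'/2$. Choose $x\in I$ with $x>x^*$ such that no vertex has its $x$-coordinate in $(x^*,x]$.

We claim that no edge of $G[U]-S$ crosses $x$. Suppose $uv$ is such an edge, with $x_u<x\le x_v$. Then $v\notin Z$, hence $u\notin Z$, and so $t'-s'/2<x_u\le x^*$. It follows that $x^*=x_z$ for some $z\in Z$. There is a path in $G[Z]$ from a vertex $a\in A$ to $z$, and $x_a<x_u\le x_z<x_v$. By Observation~\ref{obs:alternate}, $u$ or $v$ has a neighbor on this path. This contradicts $u,v\notin Z$.

If $E(x,\sigma(x),s'/100)$ is nonempty, then a disk of $K$ contains $(x,\sigma(x))$. By Lemma~\ref{lem:crossing}, each edge in this set has an endpoint in $L(x,\sigma(x))$ or lies in $G[U]$. In the second case, it has an endpoint in $S$. The other edges that count for the cost of $x$ lie in $E(x,s'/100,s)$. As $s/s'\ge2$, they contribute $O(\omega\log(s/s'))$ by Lemma~\ref{lem:basic}(b).
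\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:local}]
The lower bounds are Lemma~\ref{lem:local}. For the upper bounds, let $\omega$ be the clique number, so that $\omega\le\eta_1(G)\le\eta_2(G)$. By Theorem~\ref{thm:cost}, it suffices to bound $\kappa$.

First, apply Lemma~\ref{lem:minor} to the interval of all candidates and $K=R$. Since $R$ is a clique, $N[R]\subseteq N^2[z]$ for every $z\in R$. Hence $\kappa\le\eta_2(G)+O(\omega)$.

Second, the distinct circles bounding disks of $R$ have fewer than $\omega^2$ intersection points. So there is an interval of candidates of length $s/\omega^2$ whose interior contains none of their $x$-coordinates. Over this interval, one and the same disk of $R$ reaches lowest, unless $R$ is empty. Lemma~\ref{lem:minor} with $|K|\le1$ gives $\kappa\le\eta_1(G)+O(\omega\log(2\omega))$.

Finally, if the closed neighborhoods in a class of HUDGs have bounded treewidth, then $\eta_1$ and $\omega$ are bounded, and so is the row-treewidth. The converse follows from Lemma~\ref{lem:local}.
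\end{proof}

\subsection{The Cost for Clique Numbers 3 and 4}

If a vertical line runs through $j$ disks at the same time, then by Lemma~\ref{lem:crossing}, a typical edge crossing it there creates a $K_{j+2}$. The roof provides one such disk. We get a second one by aiming at the bottom of a smaller disk, which suffices for $\omega=3$. For $\omega=4$, we first pay $O(\sqrt r)$ to get deep into a second disk. From there on, we can always stay in three disks by changing our target $O(\sqrt r)$ times.

\begin{lemma}\label{lem:smallclique}
If $\omega\le3$, then $\kappa\in O(1)$. If $\omega=4$, then $\kappa\in O(\sqrt r)$.
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{near} a number $x$ if $|x_v-x|\le3h_v$. By Lemma~\ref{lem:basic}(b), the crossing edges with heights in a range $(a,b]$ with $b/a\in O(1)$ contribute $O(1)$ to the cost. We use this repeatedly.

\smallskip\noindent\emph{Clique number at most $3$.}
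Let $z_1$ be a highest vertex among those that are near $t$ and have height at most $s/100$. If there is none, then $E(t,0,s/100)$ is empty by~\eqref{eq:near}, and $t$ has cost $O(1)$. Otherwise, let $b=h_{z_1}$, take the candidate $x=x_{z_1}$, and write $\sigma=\sigma(x)$.

The set $E(x,3b,s/100)$ is empty, since the higher endpoint of such an edge would be near $t$ by~\eqref{eq:near}. Suppose an edge in $E(x,\sigma,b/2)$ has no endpoint in $L(x,\sigma)$. Then $\sigma<b\le s/100$, so the disk of some $z\in R$ contains $(x,\sigma)$. So does $D_{z_1}$, because $(1-\rho)b\le\sigma$ by~\eqref{eq:sigma}. By Lemma~\ref{lem:crossing}, the edge forms a $K_4$ with $z$ and $z_1$, which is impossible. Hence $\nu(E(x,\sigma,b/2))\in O(1)$. Only the ranges $(b/2,3b]$ and $(s/100,s]$ remain, so $x$ has cost $O(1)$.

\smallskip\noindent\emph{Clique number at most $4$.}
Let $\lambda=e^{-\sqrt r}/100$, $t_0=t$, and $b_0=s$. Given $t_i$ and $b_i$, let $z_{i+1}$ be a highest vertex among those that are near $t_i$ and have height at most $\lambda b_i$. Let $(t_{i+1},b_{i+1})$ be the center of its disk. At some index $i=m$ there is no such vertex. Then we put $b_{m+1}=0$ and $x=t_m$. For $0\le i\le m$, we have
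\begin{equation}\label{eq:drift}
|x-t_i|\le3(b_{i+1}+\dots+b_{m+1})\le4b_{i+1}.
\end{equation}
In particular, $x$ is a candidate. Write $\sigma=\sigma(x)$, and let $F_i$ be the set of edges in $E(x,\sigma,s)$ with height in $(b_{i+1},b_i]$. If $F_i$ is nonempty, then $\sigma<b_i\le\lambda^is$, so $i<2\sqrt r$ by~\eqref{eq:sigma}. It thus suffices to show that $\nu(F_0),\nu(F_1)\in O(\sqrt r)$ and that $\nu(F_i)\in O(1)$ for $i\ge2$.

The set $E(x,4b_{i+1},\lambda b_i)$ is empty, since the higher endpoint of such an edge would be near $t_i$ by~\eqref{eq:near} and~\eqref{eq:drift}. So the edges of $F_i$ with height at most $\lambda b_i$ have their heights in $(b_{i+1},4b_{i+1}]$ and contribute $O(1)$. By Lemma~\ref{lem:basic}(b), this gives $\nu(F_i)\in O(\log(1/\lambda))=O(\sqrt r)$ for all $i$.

Now let $i\ge2$ and $F_i\ne\emptyset$. Then $\sigma<b_i\le s/100$, so the disk of some $z\in R$ contains $(x,\sigma)$. At horizontal distance $d\le\rho h$ from its center, the disk of a vertex of height $h$ reaches down to
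\[
h-\sqrt{\rho^2h^2-d^2}\le(1-\rho)h+\frac{d^2}{\rho h}.
\]
We apply this to $z_j$ for $j\in\{i-1,i\}$, with $h=b_j$ and $d=|x-t_j|\le4b_{j+1}\le4\lambda b_j$. The first term is at most $\sigma$ by~\eqref{eq:sigma}, as $b_j\le s/100$. The second term is at most $22\lambda b_{j+1}\le22\lambda b_i$. So the disks of $z$, $z_{i-1}$, and $z_i$ each contain a point $(x,y)$ with $y\le a$, where $a=\sigma+22\lambda b_i$. These three vertices have distinct heights, all at least $b_i$.

Suppose an edge in $E(x,a,b_i/2)$ has no endpoint in $L(x,a)$. Then $a<b_i$, so all three disks contain $(x,a)$. By Lemma~\ref{lem:crossing}, the edge forms a $K_5$ with $z$, $z_{i-1}$, and $z_i$, which is impossible. Hence $\nu(E(x,a,b_i/2))\in O(1)$. The edges of $F_i$ that we have not yet counted have height more than $\max\{\sigma,\lambda b_i\}\ge a/23$. So their heights lie in $(a/23,a]$ or in $(b_i/2,b_i]$, and $\nu(F_i)\in O(1)$ follows.
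\end{proof}

Theorem~\ref{thm:cost} together with Lemmas~\ref{lem:general} and~\ref{lem:smallclique} gives the upper bounds in Theorems~\ref{main:rtw} and~\ref{main:factors}, which completes their proofs.

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
For large $k$, take the graph with clique number at most $4$ from Theorem~\ref{thm:construction}. It has $n$ vertices with $k\le n\le2^{Ck}$, and its row-treewidth is at least $k/3-1$. If it has a representation with disk radius $r$, then Theorem~\ref{main:rtw} gives $k\in O(1+\sqrt r)$. Hence $r\in\Omega(k^2)\subseteq\Omega(\log^2n)$.
\end{proof}

\section{Open Questions}\label{sec:open}

Theorem~\ref{main:local} determines the row-treewidth of a HUDG from its subgraphs of radius $2$. With radius $1$, our proof loses an additive term, because it has to single out one disk of the roof.

\begin{question}
Does every HUDG $G$ have row-treewidth $O(\eta_1(G))$?
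\end{question}

Corollary~\ref{cor:radius} is a by-product of the bounds for clique number $4$, and we have no reason to think that it is best possible.

\begin{question}
What is the smallest function $r(n)$ such that every $n$-vertex HUDG has a representation with disk radius at most $r(n)$?
\end{question}

\end{document}
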